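\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\def\Z#1{{\bf Z}(#1)}
\def\cent#1#2{{\bf C}_{{#1}}({{#2}})}

\begin{document}

\title[The Cameron--Sheehan problem in every valency]{Nearly semiregular automorphisms of vertex-transitive graphs: the Cameron--Sheehan problem in every valency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20B25; Secondary 05E18}
\keywords{vertex-transitive, semiregular, restricted Burnside problem}

\begin{abstract}
Cameron, Sheehan and Spiga conjectured that large cubic vertex-transitive graphs have semiregular automorphisms of large order, and Spiga showed that this is false. We prove a form of the conjecture for all vertex-transitive graphs of any fixed valency $d$. A connected such graph with $n$ vertices has an automorphism $g$ whose shortest cycle has length tending to infinity with $n$, and all but $o(n)$ vertices lie on cycles of length at least $|g|/\mu(d)$. Here $\mu(d)$ is the maximum of $p^{\lfloor d/p\rfloor}$ over all primes $p$.

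The constant $\mu(d)$ is best possible for every $d\geq 24$. For cubic graphs it can be replaced by $1$, so the original conjecture holds up to $o(n)$ vertices.
\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs are finite unless we say otherwise, and graphs are simple and connected. A graph $\Gamma$ is \emph{$G$-vertex-transitive} if $G$ is a subgroup of $\Aut(\Gamma)$ transitive on the vertex-set $V\Gamma$. The \emph{cycles} of an automorphism $g$ are the orbits of $\langle g\rangle$ on $V\Gamma$, and $g$ is \emph{semiregular} if all of them have length $|g|$.

Maru\v{s}i\v{c}~\cite{Marusic} asked in 1981 whether a vertex-transitive graph must have a non-identity semiregular automorphism. The answer is yes for cubic graphs~\cite{MS}. Freedman and Lee~\cite{FL} have recently shown that it is no in general, already in valency $63$, thereby refuting the Polycirculant conjecture.

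The quantitative side of the problem goes back to Cameron and Sheehan. It was conjectured in~\cite[Conjecture~2]{CSS} that the largest order of a semiregular automorphism of a cubic vertex-transitive graph tends to infinity with the number of vertices. Spiga~\cite{Spiga} deduced this from the restricted Burnside problem for cubic Cayley graphs and cubic arc-transitive graphs. He also constructed arbitrarily large cubic vertex-transitive graphs whose semiregular automorphisms have order at most $6$. Barbieri, Grazian and Spiga~\cite{BGS} proved that order at least $6$ is reached with finitely many exceptions. Morris, Spiga and Verret~\cite{MSV} proved that, in the cubic case, semiregular \emph{subgroups} do grow with the graph.

So neither the existence nor the growth of semiregular automorphisms can be expected in general. We ask instead how close to semiregular an automorphism of large order can be taken to be. The answer is governed by the number
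$$\mu(d)=\max\{p^{\lfloor d/p\rfloor}\mid p\textrm{ prime}\}.$$

\begin{theorem}\label{main}
There exists a function $f:\mathbb{N}\times\mathbb{N}\to\mathbb{N}$, with $\lim_{n\to\infty}f(n,d)=\infty$ for each $d$, having the following property. If $\Gamma$ is a $G$-vertex-transitive graph of valency $d$ with $n$ vertices, then $G$ contains an element $g$ of prime-power order such that
\begin{description}
\item[(i)] every cycle of $g$ has length at least $f(n,d)$, and
\item[(ii)] all but at most $n/f(n,d)$ vertices lie on cycles of length at least $|g|/\mu(d)$.
\end{description}
\end{theorem}

No assumption is made on the vertex-stabiliser or on its local action. When $G$ is regular, part~(i) is a reformulation of the positive solution of the restricted Burnside problem~\cite{HH,Z1,Z2}. We use that solution, and hence the Classification of the Finite Simple Groups.

The constant in part~(ii) cannot be improved, even when $G$ is the full automorphism group.

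\begin{theorem}\label{sharp}
Let $p$ be a prime, let $r\geq 8$ and let $d\geq pr$. There exist a constant $C$ and infinitely many vertex-transitive graphs $\Gamma$ of valency $d$ such that, for every $g\in\Aut(\Gamma)$ with $|g|>C$, at least $|V\Gamma|/C$ vertices lie on cycles of $g$ of length at most $|g|/p^r$.

In particular, for every $d\geq 24$, Theorem~\ref{main} fails if $\mu(d)$ is replaced by a smaller number.
\end{theorem}

For cubic graphs no constant is lost, and the conjecture of Cameron, Sheehan and Spiga is asymptotically true.

\begin{theorem}\label{cubic}
There exists a function $f:\mathbb{N}\to\mathbb{N}$, with $\lim_{n\to\infty}f(n)=\infty$, having the following property. If $\Gamma$ is a cubic $G$-vertex-transitive graph with $n$ vertices, then $G$ contains an element $g$ whose cycles have length at least $f(n)$ and such that all but at most $n/f(n)$ vertices lie on cycles of length $|g|$.

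Moreover, if $n=2^ab$ with $b$ fixed, then the largest order of a semiregular element of $G$ tends to infinity with $a$.
\end{theorem}

Spiga's examples show that exceptional vertices must be allowed in the first statement. The second gives the original conjecture for all cubic vertex-transitive graphs whose order is a power of $2$.

Our argument also proves the bounded-valency case of two conjectures on fixed-point-free permutations. The first is Isbell's conjecture~\cite{Isbell}, in the form for an arbitrary prime discussed in~\cite{CFK}. The second asserts that transitive groups of large degree have large cliques in their derangement graphs; see~\cite{AS,FPS}.

\begin{corollary}\label{isbell}
Let $\Gamma$ be a $G$-vertex-transitive graph of valency $d$ with $n$ vertices.
\begin{description}
\item[(i)] If $n=p^ab$, where $p$ is a prime and $a$ is sufficiently large in terms of $p$, $b$ and $d$, then $G$ contains a fixed-point-free element of $p$-power order.
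\item[(ii)] $G$ contains $f(n,d)$ elements no two of which agree on any vertex.
\end{description}
\end{corollary}

The strategy of combining normal quotients with the restricted Burnside problem comes from~\cite{Spiga}. The obstacle to extending it is the vertex-stabiliser. It is a question of Spiga, recorded in~\cite{PTV}, whether the orders of the elements fixing a vertex are bounded by a function of the valency. A positive answer would bound the ratio between the cycle lengths of any automorphism; see~\cite[Lemma~2.1]{PTV}. We do not answer this question. We avoid it by following a series of quotients in which the valency can drop at most $d-1$ times, and by estimating proportions of fixed vertices. For earlier estimates of these proportions see~\cite{LPS,PS}.

Two things are left open. We do not know whether~(ii) in Theorem~\ref{main} can be arranged at \emph{every} vertex, with some constant depending only on $d$. We also do not determine the optimal constant for $4\leq d\leq 23$.

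\subsection{Structure of the paper}
Section~\ref{basic} sets up quotients of multigraphs and contains a fixed-point estimate for products of simple groups. Theorem~\ref{main} and Corollary~\ref{isbell} are proved in Section~\ref{general}, and Theorem~\ref{cubic} in Section~\ref{three}. The graphs of Theorem~\ref{sharp} are constructed in Section~\ref{construction}.

\section{Some basic results}\label{basic}

We need quotients that remember multiple edges, loops and semi-edges. A \emph{multigraph} consists of a set of vertices, a set of \emph{darts}, a map assigning to each dart its \emph{tail}, and a permutation $\delta\mapsto\delta^{-1}$ of the darts of order at most $2$. The \emph{head} of $\delta$ is the tail of $\delta^{-1}$. We write $D(\alpha)$ for the set of darts with tail $\alpha$. A graph is a multigraph whose darts are its arcs.

A \emph{pair of valency $d\geq 1$} is a pair $(\Gamma,G)$ in which $\Gamma$ is a connected multigraph with $|D(\alpha)|=d$ for all $\alpha$, and $G$ is a vertex-transitive group of automorphisms of $\Gamma$, faithful on darts. A subgroup of $G$ is \emph{semiregular} if it is semiregular on vertices.

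For $N\unlhd G$, the vertices and darts of the multigraph $\Gamma/N$ are the $N$-orbits on the vertices and darts of $\Gamma$. The darts with tail $\alpha^N$ correspond to the orbits of $N_\alpha$ on $D(\alpha)$. Let $K=K(N)$ be the kernel of the action of $G$ on the darts of $\Gamma/N$. Then $(\Gamma/N,G/K)$ is a pair. The groups $N$ and $K$ have the same orbits on darts and on vertices. Hence
\begin{equation}\label{frattini}
K=NK_\alpha=NK_\delta
\end{equation}
for every vertex $\alpha$ and dart $\delta$, and $N_\alpha$ and $K_\alpha$ have the same orbits on $D(\alpha)$.

\begin{lemma}\label{connected}
Let $(\Gamma,G)$ be a pair of valency $d$ and let $\alpha$ be a vertex.
\begin{description}
\item[(i)] If $1\neq X\leq G_\alpha$, then there is a vertex $\beta$ fixed by $X$ such that $X$ acts non-trivially on $D(\beta)$.
\item[(ii)] Every prime dividing $|G_\alpha|$ divides the order of the group induced by $G_\alpha$ on $D(\alpha)$, and so is at most $d$.
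\item[(iii)] If $N\unlhd G$ and $N_\alpha$ is trivial on $D(\alpha)$, then $N$ is semiregular and $K(N)=N$.
\end{description}
\end{lemma}
\begin{proof}
If~(i) fails, then the set of vertices fixed by $X$ is closed under adjacency. So $X$ fixes all vertices and all darts, a contradiction. For~(ii), apply~(i) to a subgroup of prime order and use vertex-transitivity. In~(iii), the group $K(N)_\beta$ is trivial on $D(\beta)$ for every $\beta$. Thus $K(N)_\alpha=1$ by~(i), and~\eqref{frattini} gives $K(N)=N$.
\end{proof}

The positive solution of the restricted Burnside problem~\cite{HH,Z1,Z2} states that the order of a finite group is bounded by a function of its exponent and of its number of generators. We use it through the next lemma, whose generation argument appears in~\cite{PrSV,Spiga}.

\begin{lemma}\label{burnside}
Let $(\Gamma,G)$ be a pair of valency at most $d$. If $G$ has a subgroup $M$ of exponent at most $e$ with at most $m$ orbits on vertices, then $|V\Gamma|$ is bounded by a function of $d$, $e$ and $m$.
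\end{lemma}
\begin{proof}
Let $Y$ be a set of representatives of the $M$-orbits on vertices. For each dart with tail in $Y$, choose an element of $M$ taking its head into $Y$. These elements, at most $md$ in number, generate a subgroup $M_0$. The union of the $M_0$-orbits meeting $Y$ is closed under adjacency, so it is $V\Gamma$. Therefore $|V\Gamma|\leq m|M_0|$, and $|M_0|$ is bounded in terms of $md$ and $e$.
\end{proof}

\begin{lemma}\label{primes}
For each $\ell$ there exists $c$ such that a simple group whose order has no prime divisor greater than $\ell$ has order at most $c$.
\end{lemma}
\begin{proof}
This is a standard consequence of the Classification; compare~\cite[Lemma~3.5]{Spiga}. It is clear for cyclic, alternating and sporadic groups. Let $T$ be of Lie type over a field of order $q^j$, with $q$ prime. Then $q\leq\ell$. The rank is bounded, since the order of the Weyl group divides $|T|$. Now $q^j-1$ divides a bounded multiple of $|T|$. For $j>6$, Zsigmondy's theorem~\cite{Zs} gives a prime divisor of $q^j-1$ greater than $j$. So $j$ is bounded.
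\end{proof}

We finish this section with the fixed-point estimate. Its proof includes a version of Scott's lemma on subdirect products~\cite{Scott}.

\begin{lemma}\label{fixity}
For every integer $c$ and every $\varepsilon>0$ there exists $k_0$ with the following property. Let $G$ act on a set $\Omega$, and let $N=T_1\times\cdots\times T_t\unlhd G$, where the $T_i$ are isomorphic non-abelian simple groups of order at most $c$. Let $z\in G$ have prime order $p\leq c$, and let $I$ be the set of factors not centralised by $z$. If $|I|\geq k_0$ and no factor in $I$ fixes a point of $\Omega$, then $z$ fixes at most $\varepsilon|\Omega|$ points.
\end{lemma}
\begin{proof}
It suffices to bound the proportion of fixed points in an orbit $\alpha^N$ with $\alpha^z=\alpha$. Put $R=N_\alpha$; this group is normalised by $z$. For $u\in N$, the point $\alpha^u$ is fixed by $z$ if and only if $u^zu^{-1}\in R$. We bound the probability of this event for a uniformly random $u$.

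Let $\pi_i:R\to T_i$ be the projection and let $M_i$ be its kernel. Call $T_i$ and $T_j$ equivalent if $i=j$, or if $\pi_i$ and $\pi_j$ are surjective and $M_i=M_j$. For an equivalence class $\beta$, let $R_\beta$ be the projection of $R$ on the product of the factors in $\beta$. Then $|R_\beta|\leq c$.

We claim that $R_\beta$ contains no factor belonging to $I$. If $|\beta|>1$, then each non-identity element of $R_\beta$ has all its coordinates non-trivial, and the claim follows. Suppose that $\beta=\{T_i\}$ and $\pi_i(R)=T_i$. For $j\neq i$ we have $|R:M_j|\leq|R:M_i|$, so $M_j\leq M_i$ would make $T_j$ equivalent to $T_i$. Thus $\pi_i(M_j)$ is a non-trivial normal subgroup of $T_i$, that is, $\pi_i(M_j)=T_i$. The iterated commutator of the subgroups $M_j$, with $j\neq i$, therefore maps onto $T_i$, and it is contained in $T_i$. Hence $T_i\leq R$ and $T_i\notin I$. This proves the claim.

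The element $z$ permutes the classes. Call the union of a $\langle z\rangle$-orbit of classes a \emph{cluster} if it meets $I$. Let $\gamma$ be a cluster, with $m=|\gamma\cap I|$, and let $T_\gamma$ be the product of its factors. Put $Q_\gamma=\prod_{\beta\subseteq\gamma}R_\beta$, so that $|Q_\gamma|\leq c^p\leq c^c$. Let $E_\gamma$ be the event that the $T_\gamma$-component of $u^zu^{-1}$ lies in $Q_\gamma$. The events $E_\gamma$ are independent, and all of them occur when $u^zu^{-1}\in R$.

The fibres of the map $u\mapsto u^zu^{-1}$ on $T_\gamma$ are the cosets of $\cent{T_\gamma}{z}$, and
$$2^m\leq |T_\gamma:\cent{T_\gamma}{z}|\leq c^m.$$
The values of this map generate $[T_\gamma,z]$, which is the product of the factors in $\gamma\cap I$. By the claim, some value lies outside $Q_\gamma$. Consequently
$$\Pr(E_\gamma)\leq\min\{c^c2^{-m},\,1-c^{-m}\}.$$
Choose $m_0$ with $c^c2^{-m_0}\leq\varepsilon$. If some cluster has $m\geq m_0$, we are done. Otherwise there are at least $k_0/m_0$ clusters, and the required probability is at most $(1-c^{-m_0})^{k_0/m_0}$. This is at most $\varepsilon$ for $k_0$ large.
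\end{proof}

\section{Proof of Theorem~\ref{main} and Corollary~\ref{isbell}}\label{general}

Given a pair $(\Gamma,G)$ of valency $d$, we define a series of pairs
\begin{equation}\label{series}
(\Gamma,G)=(\Gamma_0,G_0),\ (\Gamma_1,G_1),\ \ldots,\ (\Gamma_u,G_u)
\end{equation}
with $G_u=1$. Suppose that $G_i\neq 1$. Among the subgroups $K(N)$, with $N$ a minimal normal subgroup of $G_i$, let $K_i$ be minimal under inclusion. If $N$ is any minimal normal subgroup of $G_i$ contained in $K_i$, then $K(N)\leq K_i$ and hence $K(N)=K_i$. So all these subgroups $N$ have the same orbits on darts. Let $N_i$ be one of them, chosen abelian if possible, and put
$$(\Gamma_{i+1},G_{i+1})=(\Gamma_i/N_i,\,G_i/K_i).$$

By Lemma~\ref{connected}~(iii), at each step either $K_i=N_i$ is semiregular or the valency decreases. The latter happens at most $d-1$ times. The multigraph $\Gamma_u$ has one vertex.

\begin{proposition}\label{long}
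For all $c$, $d$ and $e$ there exists $n_0$ with the following property. Let $(\Gamma,G)$ be a pair of valency $d$ with $n\geq n_0$ vertices, and suppose that the composition factors of $G$ have order at most $c$. Then there are a prime power $p^a>e$ dividing $n$ and a $p$-element of $G$ whose cycles all have length at least $p^a$.
\end{proposition}
\begin{proof}
Suppose that $K_i,K_{i+1},\ldots,K_{j-1}$ are semiregular. Then the kernel $M$ of the map $G_i\to G_j$ is semiregular on $V\Gamma_i$, and $\Gamma_j=\Gamma_i/M$. Merge each maximal run of such steps into a single step. This turns~\eqref{series} into a series of at most $2d-1$ steps. Each is the quotient of some $\Gamma_i$ by a normal subgroup $M$ of $G_i$ which is either semiregular or minimal normal.

Suppose that one of the semiregular subgroups $M$ has an element of prime-power order $p^a>e$. Then $p^a$ divides $|V\Gamma_i|$, which divides $n$. Lift this element to a $p$-element $g\in G$. Every cycle of $g$ maps onto a cycle of length $p^a$ in $V\Gamma_i$, so $g$ is as required.

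Otherwise the semiregular subgroups $M$ have exponent at most $e!$, and the minimal normal ones have exponent at most $c$. The number of $M$-orbits on vertices is the number of vertices of the next multigraph in the series. Starting from $\Gamma_u$ and applying Lemma~\ref{burnside} at most $2d-1$ times, we bound $n$ in terms of $c$, $d$ and $e$.
\end{proof}

The next proposition is the source of the constant $\mu(d)$.

\begin{proposition}\label{short}
For every integer $c$ and every $\varepsilon>0$ there exists $k$ with the following property. Let $(\Gamma,G)$ be a pair of valency $d$, and suppose that the composition factors of $G$ have order at most $c$. Let $g\in G$ be a $p$-element and let $x\in\langle g\rangle$ have order $p^r$. If $|g|\geq kp^r$ and $x$ fixes more than $\varepsilon|V\Gamma|$ vertices, then $pr\leq d$.
\end{proposition}
\begin{proof}
Take $k=(c^{k_0})!$, with $k_0$ as in Lemma~\ref{fixity}. Let $\alpha$ be a vertex fixed by $x$. Write $\alpha_i$, $x_i$ and $g_i$ for the images of $\alpha$, $x$ and $g$ in the $i$th term of~\eqref{series}, and put $X_i=\langle x_i\rangle\cap K_i$. Then
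\begin{equation}\label{product}
p^r=\prod_{i=0}^{u-1}|X_i|.
\end{equation}
Let $s_i$ be the largest length of an orbit of $(N_i)_{\alpha_i}$ on $D(\alpha_i)$. We claim that
\begin{equation}\label{claim}
|X_i|\leq s_i.
\end{equation}

Fix $i$ with $X_i\neq 1$, and write $N=N_i$ and $K=K_i$. As $X_i$ fixes $\alpha_i$, Lemma~\ref{connected}~(iii) shows that $s_i>1$.

\smallskip
\noindent\emph{Case 1: $N$ is an elementary abelian $q$-group.}
Choose $\delta\in D(\alpha_i)$ in an orbit of $N_{\alpha_i}$ of length $s_i$. By~\eqref{frattini}, $K$ normalises $N_{\alpha_i}$ and $N_\delta$. So $W=N_{\alpha_i}/N_\delta$ is a non-zero $K$-module, of order $s_i=q^a$ say.

The group $\cent KN$ preserves each $N$-orbit on darts and centralises the transitive abelian group induced there by $N$. It therefore induces that same group. Hence $\cent KN$ is an elementary abelian $q$-group. (This observation is also used in~\cite[Section~3]{MSV}.)

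Let $U$ be an irreducible $K$-submodule of $W$, and let $p^j$ be the largest order of a $p$-element of $\GL(W)$. For every $p$-element $y\in K$, the element $y^{p^j}$ acts trivially on $U$. Applying this to the $G_i$-conjugates of $y$, we see that $y^{p^j}$ acts trivially on every $G_i$-conjugate of $U$. By Clifford's theorem, $N$ is a direct sum of $K$-modules isomorphic to such conjugates. Thus $y^{p^j}\in\cent KN$.

If $p\neq q$, then $|y|\leq p^j<q^a$. If $p=q$, then the $p$-elements of $\GL(W)$ are unipotent and $a\leq q^{a-1}$. So $p^j\leq q^{a-1}$ and $|y|\leq q^a$. This proves~\eqref{claim} in Case~1.

\smallskip
\noindent\emph{Case 2: $N$ is non-abelian.}
Now all the minimal normal subgroups of $G_i$ contained in $K$ are non-abelian, so their product has trivial centraliser in $K$. Let $z\in X_i$ have order $p$. Then $z$ fails to centralise one of these subgroups. They all have the same orbits on darts, so we may assume that this one is $N$. Let $I$ be the set of simple factors of $N$ not centralised by $z$.

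Since $x_i\neq 1$, the kernel of $\langle g\rangle\to\langle g_i\rangle$ is a proper subgroup of $\langle x\rangle$. Hence $|g_i|>k$. The group $\langle g_i\rangle$ normalises the product of the factors in $I$. It acts faithfully on this product, because $\langle z\rangle$ is its only subgroup of order $p$. Therefore $(c^{|I|})!>k$ and $|I|>k_0$. Also, $z$ fixes more than $\varepsilon|V\Gamma_i|$ vertices of $\Gamma_i$. By Lemma~\ref{fixity}, some factor $T\in I$ fixes a vertex of $\Gamma_i$.

The sets of vertices and of darts fixed by $T$ are $N$-invariant, and hence $K$-invariant. So all $K$-conjugates of $T$ fix the same vertices and the same darts. Let $L$ be the product of these conjugates. By Lemma~\ref{connected}~(i), there are a vertex $\beta$ fixed by $T$ and a dart $\delta\in D(\beta)$ moved by $T$. Put $\Delta=\delta^{K_\beta}$, so that $|\Delta|\leq s_i$.

We have $L\unlhd K_\beta$, and every simple factor of $L$ moves $\delta$. Thus $L$ is faithful on $\Delta$, and the kernel of $K_\beta$ on $\Delta$ centralises $L$. Moreover $N=L\times\cent NL$, so~\eqref{frattini} gives $K=\cent KL K_\beta$. It follows that $K/\cent KL$ is a quotient of a subgroup of $\Sym(\Delta)$. In particular, its $p$-elements have order at most $|\Delta|$. As $z$ does not centralise $L$, the cyclic group $X_i$ embeds in $K/\cent KL$. This completes the proof of~\eqref{claim}.

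\smallskip
Let $\Theta$ be an orbit of $G_\alpha$ on $D(\alpha)$ and let $\Theta_i$ be its image in $\Gamma_i$. As $\Theta$ varies, the sets $\Theta_i$ are the orbits of $(G_i)_{\alpha_i}$ on $D(\alpha_i)$. The orbits of the normal subgroup $(N_i)_{\alpha_i}$ on $\Theta_i$ all have length $|\Theta_i|/|\Theta_{i+1}|$.

Assign each index $i$ to one orbit $\Theta$ for which this length is $s_i$. Let $p^{r(\Theta)}$ be the product of the numbers $|X_i|$ over the indices assigned to $\Theta$. By~\eqref{claim},
$$p\,r(\Theta)\leq p^{r(\Theta)}\leq\prod_{i=0}^{u-1}\frac{|\Theta_i|}{|\Theta_{i+1}|}=|\Theta|.$$
Summing over $\Theta$ and using~\eqref{product}, we obtain $pr\leq d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $d$ and an integer $\ell>d$. It suffices to show that, for all sufficiently large $n$, some element of prime-power order satisfies~(i) and~(ii) with $\ell$ in place of $f(n,d)$.

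If a prime greater than $\ell$ divides $|G|$, then an element of that order is semiregular by Lemma~\ref{connected}~(ii), and we are done. Otherwise, by Lemma~\ref{primes}, the composition factors of $G$ have order at most $c=c(\ell)$. Let $k$ be given by Proposition~\ref{short} for $\varepsilon=1/\ell$. For $n$ large, Proposition~\ref{long} gives a prime $p\leq c$ and a $p$-element $g$ whose cycles have length greater than $\max\{\ell,kc\mu(d)\}$. So~(i) holds.

Put $r=\lfloor d/p\rfloor+1$. Then $p^r\leq c\mu(d)$, and so $|g|\geq kp^r$. Let $x\in\langle g\rangle$ have order $p^r$. Since $pr>d$, Proposition~\ref{short} shows that $x$ fixes at most $n/\ell$ vertices. The stabiliser in $\langle g\rangle$ of any other vertex has order at most $p^{r-1}\leq\mu(d)$. This is~(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{isbell}]
In~(i), the primes dividing $|G|=n|G_\alpha|$ are at most $\max\{p,b,d\}$. By Lemma~\ref{primes}, the composition factors of $G$ have bounded order. Apply Proposition~\ref{long} with $e=b$, and note that a prime power greater than $b$ dividing $n$ is a power of $p$.

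For~(ii), take the elements $g^j$ with $0\leq j<f(n,d)$, where $g$ is given by Theorem~\ref{main}.
\end{proof}

\section{Proof of Theorem~\ref{cubic}}\label{three}

Fix $\ell\geq 3$, and consider cubic $G$-vertex-transitive graphs $\Gamma$ for which $G$ has no semiregular element of order at least $\ell$. We shall find $g\in G$ such that, as $n=|V\Gamma|$ tends to infinity,
\begin{description}
\item[(a)] the length of a shortest cycle of $g$ tends to infinity, and
\item[(b)] the proportion of vertices on cycles of length less than $|g|$ tends to $0$.
\end{description}
We shall also show that
\begin{description}
\item[(c)] the odd part of $n$ tends to infinity.
\end{description}
All our estimates depend only on $\ell$ and $n$. Since $\ell$ is arbitrary, both statements of the theorem follow. The reduction to a cycle below is the one used in~\cite{BGS,MSV}.

By Lemmas~\ref{connected}~(ii) and~\ref{primes}, the composition factors of $G$ have order at most $c=c(\ell)$. Let $S\unlhd G$ be maximal subject to the multigraph $\Gamma/S$ being a simple cubic graph. By Lemma~\ref{connected}~(iii), $S$ is semiregular and $K(S)=S$. In particular, $S$ has exponent at most $\ell!$.

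Let $N/S$ be a minimal normal subgroup of $G/S$. Then $N$ has exponent at most $c\cdot\ell!$. By Lemma~\ref{burnside}, the number $m$ of $N$-orbits on vertices tends to infinity with $n$. By the maximality of $S$, the simple graph underlying $\Gamma/N$ has valency at most $2$. So, for $n$ large, it is a cycle of length $m\geq 3$.

The three neighbours of a vertex $\alpha$ cannot be shared equally between the two $N$-orbits adjacent to $\alpha^N$. Hence $G_\alpha$ is intransitive on $D(\alpha)$, and it is a $2$-group by Lemma~\ref{connected}~(ii). In particular, the elements of odd order are semiregular. Also, one of the two adjacent orbits contains exactly one neighbour of $\alpha$. As the orbits have equal size, every $N$-orbit is joined to some adjacent orbit by a perfect matching.

The rotations of the cycle induced by $G$ form a cyclic group with at most two orbits. Let $h\in G$ induce a generator of this group, and let $g$ be the $2$-part of $h$. The odd part of $h$ has order less than $\ell$. So $g$ induces a rotation of order at least $m/(2\ell)$, which proves~(a).

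For $n$ large we have $|g|\geq\ell$, so $g$ is not semiregular. Thus the involution $x\in\langle g\rangle$ fixes a vertex $\alpha$. The vertices counted in~(b) are precisely those fixed by $x$. Since $x\notin S$, passing to $(\Gamma/S,G/S)$ does not change $|g|$. It does not decrease the proportion of vertices fixed by $x$, and it replaces $n$ by a divisor. We therefore assume from now on that $S=1$, and we use only the structure already obtained.

Let $K$ be the kernel of the action of $G$ on the cycle, so that $K=NK_\alpha$. The rotation induced by $x$ fixes $\alpha^N$, and hence $x\in K$.

We claim that $x$ does not centralise $N$. Otherwise $x$ fixes $\alpha^N$ pointwise. As $x$ commutes with $h$, it then fixes pointwise either all the $N$-orbits or every second one. Each remaining orbit is joined by a perfect matching to an orbit fixed pointwise, and so is fixed pointwise as well. This gives $x=1$, a contradiction.

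If $N$ were a $2$-group, then so would be $K$, and the minimality of $N$ would give $N\leq\Z K$. This contradicts the claim. Two cases remain.

Suppose that $N$ is abelian of odd order. Then $N$ is semiregular and $N=\cent Nx\times[N,x]$. In each $N$-orbit, $x$ fixes a proportion at most $1/|[N,x]|$ of the vertices. Now $[N,x]\neq 1$ and $x$ inverts it, so $\langle g\rangle$ acts semiregularly on its non-identity elements. Thus $|[N,x]|>|g|$. As $|N|$ divides $n$, both~(b) and~(c) follow.

Suppose that $N$ is non-abelian, and let $I$ be the set of its simple factors not centralised by $x$. The group $\langle g\rangle$ acts faithfully on the product of these factors. Hence $|g|\leq(c^{|I|})!$, and $|I|$ tends to infinity. Since $G_\alpha$ is a $2$-group, no factor fixes a vertex, and Lemma~\ref{fixity} gives~(b). Finally, the odd part of $|N|$ divides $n$ and is at least $3^{|I|}$, which gives~(c).\qed

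\section{Proof of Theorem~\ref{sharp}}\label{construction}

In this section maps are written on the left. The idea is to place the vertex-stabiliser inside a large abelian group in such a way that its conjugates cover all elements of order $p^r$. Coverings of this kind are used to construct elusive groups in~\cite{CGJKKMN}. Here the covering comes from the pigeonhole principle, and most of the work goes into controlling the full automorphism group.

Fix $p$, $r\geq 8$ and $d\geq pr$, and put $s=d-(p-1)r\geq r$. The word \emph{bounded} will mean bounded independently of the parameter $k$ introduced below. Let
$$\Omega=\{-rp^r,\ldots,-1,0,1,\ldots,r+1\},\qquad F=\{\omega\in\Omega\mid\omega\leq 0\}.$$
Choose involutions $\tau_3=\tau_5$ and $\tau_4=\tau_6$ in $\Sym(F)$ generating a transitive group on $F$. Define $\sigma_1,\ldots,\sigma_s\in\Sym(\Omega)$ by
$$\sigma_i=\begin{cases}
(i-1\;\;i)&\textrm{if }i\in\{1,2\}\textrm{ or }7\leq i\leq r,\\
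(i-1\;\;i)(r\;\;r+1)\tau_i&\textrm{if }3\leq i\leq 6,\\
1&\textrm{if }r<i\leq s.
\end{cases}$$
Then $\sigma_i^2=1$ for all $i$.

The group $\langle\sigma_3,\ldots,\sigma_r\rangle$ has orbits $F$, $\{1\}$ and $\{2,\ldots,r+1\}$. Conjugating $\sigma_1$ and $\sigma_2$ by it gives every transposition $(1\;\;\omega)$. So the $\sigma_i$ generate $\Sym(\Omega)$. Moreover, for $1\leq j\leq r$,
\begin{equation}\label{orbits}
\langle\sigma_i\mid i\leq r,\ i\neq j\rangle\ \textrm{ has orbits }\ \{\omega\mid\omega<j\}\ \textrm{ and }\ \{\omega\mid\omega\geq j\}.
\end{equation}

Let $A$ be the quotient of $\mathbb{Z}^\Omega$ by the constant vectors, and let $\mathbf{e}_\omega\in A$ be the image of the standard basis vector indexed by $\omega$. Given vectors $v_i\in A$ with $\sigma_iv_i=v_i$, define affine involutions of $A$ by
$$a_i:x\mapsto v_i-\sigma_ix\qquad(1\leq i\leq s).$$
We identify $A$ with its group of translations.

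\begin{lemma}\label{generic}
The vectors $v_i$ can be chosen so that the following hold.
\begin{description}
\item[(i)] The $a_i$ are distinct, and $a_ia_ja_la_m\neq 1$ whenever $i\neq j$, $j\neq l$, $l\neq m$ and $m\neq i$.
\item[(ii)] For $1\leq j\leq r$, the infinite group $\langle a_i\mid i\leq r,\ i\neq j\rangle$ contains a subgroup of finite index in $A$.
\end{description}
\end{lemma}
\begin{proof}
We show that each of these finitely many conditions is implied by the non-vanishing of a non-zero polynomial in $(v_1,\ldots,v_s)$. They can then be satisfied simultaneously.

The translation part of a word in the $a_i$ is linear in $(v_1,\ldots,v_s)$. If some letter $a_i$ occurs exactly once, this part is non-zero when $v_i$ is the only non-zero vector. The only words left in~(i) are $(a_ia_j)^2$. By~\eqref{orbits}, the group $\langle\sigma_i,\sigma_j\rangle$ is intransitive, so it fixes some $w\in A\setminus\{0\}$. With $v_i=w$ and $v_j=0$, the translation part is $2w\neq 0$.

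For~(ii), choose distinct $i,l,m\in\{1,2,7,8\}\setminus\{j\}$. The transpositions $\sigma_i$, $\sigma_l$ and $\sigma_m$ fix $-1$ and $r+1$. The elements $(a_ia_m)^6$ and $(a_la_m)^6$ are translations, depending linearly on the vectors. For $v_i=\mathbf{e}_{-1}$, $v_l=\mathbf{e}_{r+1}$ and $v_m=0$, they are $6\mathbf{e}_{-1}$ and $6\mathbf{e}_{r+1}$. By~\eqref{orbits}, their conjugates in the given group then include $6\mathbf{e}_\omega$ or its negative for every $\omega$. So the determinant of a suitable set of conjugates is a non-zero polynomial.
\end{proof}

Fix such vectors and let $k$ be a large integer. Let $G$ be the group induced by $\langle a_1,\ldots,a_s\rangle$ on $A/p^kA$, and keep the names $a_i$ for the images of the generators. For $1\leq j\leq r$, put $G_j=\langle a_i\mid i\leq r,\ i\neq j\rangle\leq G$.

By Lemma~\ref{generic}~(ii), the indices $|G:G_j|$ are bounded, and each $G_j$ contains the normal subgroup $B=p^{k-r}A/p^kA$ of translations. The quotient $G/B$ is the group induced on $A/p^{k-r}A$. As $k$ is large, the images of the $a_i$ in $G/B$ are involutions satisfying Lemma~\ref{generic}~(i).

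Identify $B$ with $A/p^rA$. For $0\leq t\leq r$, define
$$H_t=\{x\in B\mid x_i\equiv x_{r+1}\!\!\pmod{p^{i-t}}\ \textrm{ for }t<i\leq r\}.$$
In particular, $H_r=B$. Each $H_t$ is invariant under $-1$, $\Sym(F)$ and $(r\;\;r+1)$. Put $H_{t,i}=\langle H_t,a_iH_ta_i\rangle$. In the coordinates $x_\omega-x_{r+1}$, with $\omega\neq r+1$, one reads off that
$$H_{t,i}=\begin{cases}
H_t+\langle p^{i-t-1}\mathbf{e}_i\rangle&\textrm{if }t<i\leq r,\\
H_t&\textrm{otherwise.}
\end{cases}$$
Consequently, for $t<r$,
\begin{equation}\label{independent}
H_{t+1}/H_t=\bigoplus_{i=t+1}^r H_{t,i}/H_t,\quad\textrm{and each summand has order }p.
\end{equation}

Let $\Gamma_t$ be the graph whose vertices are the left cosets of $H_t$ in $G$, with an edge of \emph{colour} $i$ between $gH_t$ and $ga_iH_t$ for all $g\in G$ and $1\leq i\leq s$. It is connected and vertex-transitive. The graph $\Gamma_r$ is a Cayley graph of $G/B$, and it has no $4$-cycles by Lemma~\ref{generic}~(i). Each edge of $\Gamma_t$ has a unique colour, since it maps to an edge of $\Gamma_r$ of that colour.

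The neighbours of $gH_t$ along edges of colour $i$ are the cosets contained in $gH_ta_iH_t=gH_{t,i}a_i$. There are $|H_{t,i}:H_t|$ of them. So the graph $\Gamma=\Gamma_0$ has valency $pr+(s-r)=d$. A vector all of whose coordinate permutations lie in $H_0$ is constant. Thus $H_0$ is core-free in $G$, and $G\leq\Aut(\Gamma)$.

\begin{lemma}\label{colours}
Every automorphism of $\Gamma$ preserves each of the colours $1,\ldots,r$.
\end{lemma}
\begin{proof}
Let $t<r$ and consider a $4$-cycle of $\Gamma_t$. Its image in $\Gamma_r$ is not a cycle, so it has opposite vertices $gH_t$ and $g'H_t$ with $gB=g'B$. A common neighbour of these is joined to both by edges of the same colour $i$, and then $g^{-1}g'\in H_{t,i}\setminus H_t$. By~\eqref{independent}, this determines $i$, and $t<i\leq r$. So all four edges have colour $i$, and each pair of opposite vertices lies in a single coset of $H_{t,i}$.

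Conversely, for $t<i\leq r$, the $p$ vertices in a coset of $H_{t,i}$ have the same $p$ neighbours along edges of colour $i$. Any two of them are therefore opposite in a $4$-cycle.

It follows that the edges of $\Gamma_t$ lying on $4$-cycles are exactly those of colours $t+1,\ldots,r$. By~\eqref{independent}, the equivalence relation generated by being opposite in a $4$-cycle has the cosets of $H_{t+1}$ as its classes. The corresponding quotient graph is $\Gamma_{t+1}$. By induction, an automorphism of $\Gamma$ induces an automorphism of each $\Gamma_t$, and so preserves the set of edges with colour in $\{t+1,\ldots,r\}$. As this holds for every $t<r$, the lemma follows.
\end{proof}

\begin{lemma}\label{index}
The index $|\Aut(\Gamma):G|$ is bounded.
\end{lemma}
\begin{proof}
Write $H=H_0$, and let $\rho$ be a bound for the indices $|G:G_j|$. Every left coset of $G_j$ contains a word of length less than $\rho$ in $a_1,\ldots,a_s$. For $1\leq j\leq r$, put
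$$B_j=\{x\in B\mid x_j\equiv x_{j+1}\equiv\cdots\equiv x_{r+1}\!\!\pmod{p^j}\}.$$
Then $B_1\cap\cdots\cap B_r=H$, and $G_j$ normalises $B_j$ by~\eqref{orbits}.

Let $\kappa\in\Aut(\Gamma)$ fix pointwise the ball of radius $\rho$ around the vertex $H$. Let $g\in G$ and $1\leq j\leq r$. Write $g=wa_{i_1}\cdots a_{i_m}$, where $w$ has length less than $\rho$ and $i_1,\ldots,i_m\in\{1,\ldots,r\}\setminus\{j\}$. This gives a walk from $wH$ to $gH$ with colours $i_1,\ldots,i_m$. By Lemma~\ref{colours}, its image under $\kappa$ is a walk from $wH$ with the same colours. Therefore
$$\kappa(gH)\subseteq wHa_{i_1}H\cdots a_{i_m}H\subseteq gB_j.$$
Intersecting over $j$, we obtain $\kappa(gH)=gH$. Thus $\kappa=1$.

So the stabiliser of a vertex in $\Aut(\Gamma)$ acts faithfully on a ball of bounded size. Since $G$ is vertex-transitive, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
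The number of vertices of $\Gamma$ tends to infinity with $k$. Let $P$ be the group of all translations in $G$. It is an abelian $p$-group, and $B$ consists of its elements of order dividing $p^r$. We have $|G:P|\leq 2|\Omega|!$. By Lemma~\ref{index}, there is a constant $c$ with $|\Aut(\Gamma):P|\leq c$ for all large $k$. Put $C=cp^r$.

Let $g\in\Aut(\Gamma)$ with $|g|>C$. Then $\langle g\rangle\cap P$ is a cyclic $p$-group of order greater than $p^r$. So $\langle g\rangle$ contains an element $x\in B$ of order $p^r$. Since $|\Omega|>rp^r$, some $r+1$ coordinates of $x$ are equal modulo $p^r$. Up to sign, $G$ induces every permutation of the coordinates. Hence a conjugate of $x$ lies in $H_0$, and $x$ fixes a vertex.

As $P$ centralises $x$, the element $x$ fixes a whole $P$-orbit pointwise. This orbit has at least $|V\Gamma|/c$ vertices, and each of them lies on a cycle of $g$ of length at most $|g|/p^r$. This proves the first statement.

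Finally, let $d\geq 24$. For $p\geq 5$ we have
$$p^{\lfloor d/p\rfloor}\leq 5^{d/5}<3^{(d-2)/3}\leq 3^{\lfloor d/3\rfloor}.$$
So $\mu(d)=p^r$ with $p\in\{2,3\}$ and $r=\lfloor d/p\rfloor\geq 8$, and the first statement applies.
\end{proof}

\end{document}
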